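\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\matel}[3]{\langle #1|#2|#3\rangle}
\newcommand{\ORD}{{\cal O}}
\newcommand{\SQ}{\Sigma_Q}
\newcommand{\dSQ}{\dot\Sigma_Q}
\newcommand{\tolog}{\stackrel{\log}{\longrightarrow}}

\title{\bf Dilaton Mass and Quark Condensate in the Chiral Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauge theories have been proposed to possess a conformal dilaton phase, in
which hadrons are massive, the quark condensate $\Sigma$ breaks scale
invariance spontaneously, and the dilaton is lifted by the quark mass $m$ in
the same way as the pion. We show that the chiral limit of a unitary gauge
theory cannot be of this type. An ultraviolet-finite sum rule bounds the
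dilaton mass from below in terms of $d\Sigma/dm$. It implies that a dilaton
which is massless at $m=0$ obeys $\int_0 dm/m_D^2<\infty$, and is therefore
parametrically heavier than the pion. This excludes both the hyperscaling
pattern of the original proposal and the dilaton Gell-Mann--Oakes--Renner
relation that succeeded it. The argument uses neither an effective Lagrangian
nor pole dominance, and it covers an unstable dilaton. We show that the
condition is sharp, that the gluonic term dominates the dilaton Ward identity,
and that the mass of an approximate dilaton has a lower bound in the chiral
limit. In the effective theory, the proposed constraint on the gravitational
form factors is recovered in a phase where hadron masses vanish as
$m^{1/(1+\gamma_*+\beta'_*)}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Asymptotically free gauge theories with massless quarks are usually sorted into
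two classes by their infrared (IR) behaviour. With few flavours they resemble
QCD and form a quark condensate. With many flavours they flow to a fixed point
\cite{BZ} and have no massive hadrons. Del Debbio and Zwicky \cite{DZ} proposed
a third class, the conformal dilaton phase, where the fixed point is reached
but the condensate breaks scale invariance spontaneously. The Goldstone boson
then supplies a pole in the gravitational form factors, which reconciles
massive hadrons with a traceless energy momentum tensor. As a signature they
predicted that a quark mass $m$ lifts the dilaton and the pion alike,
\begin{equation}
\label{eq:DZ}
m_D,\;m_\pi\propto m^{\frac{1}{1+\gamma_*}}\;,\qquad
F_D,\;F_\pi,\;M_{\rm hadron}=\ORD(\Lambda)\;,
\end{equation}
where $\gamma_*$ is the mass anomalous dimension at the fixed point and
$\Lambda$ is the scale of the gauge theory.

Later work argued for $\gamma_*=1$ and sharpened \eqref{eq:DZ} into a
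Gell-Mann--Oakes--Renner (GMOR) relation for the dilaton \cite{Z1,Z2,Z3}. The
same counting, $m_D^2=\ORD(m)$, underlies the chiral-scale perturbation theory
of Crewther and Tunstall \cite{CT}. The scenario is currently being compared
with lattice form factors and nucleon observables \cite{SZ,FZ}. Whether the
dilaton of a gauge theory can be massless in the chiral limit is left open in
Refs.~\cite{Z2,Z3}. Here we prove that it cannot be massless with this
counting, and we determine which dependence on $m$ remains possible.

\subsection{Dilatation Ward Identity and Soft Theorem}
\label{sec:WI}

Let $S=\bar qq$ be the scalar density summed over $N_f$ degenerate flavours,
and let $\Sigma=-\vev{S}$. We split the trace of the energy momentum tensor as
\begin{equation}
\label{eq:trace}
\theta\equiv T^\mu{}_\mu=\frac{\beta}{2g}G^2+(1+\gamma)\,mS
\equiv\theta_g+(1+\gamma_*)\,mS\;,
\end{equation}
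and call $\theta_g$ the gluonic term. It is treated as subleading in
Ref.~\cite{DZ}. The couplings of the dilaton are defined by
\begin{equation}
\label{eq:FD}
\matel{0}{T_{\mu\nu}}{D(q)}=\frac{F_D}{3}\,(m_D^2\eta_{\mu\nu}-q_\mu q_\nu)\;,
\qquad \matel{0}{S}{D(q)}=G_D\;.
\end{equation}
What distinguishes a dilaton from an arbitrary light scalar is the Goldstone
relation, or single-soft theorem (Eq.~(8) of Ref.~\cite{Z3}),
\begin{equation}
\label{eq:soft}
F_DG_D=\Delta\,\Sigma\;,\qquad \Delta=3-\gamma_*\;,
\end{equation}
which is exact for a massless dilaton. The scaling dimension obeys the
unitarity bound $\Delta\geq1$ \cite{Mack}. Hence a massless dilaton has
$G_D\neq0$ whenever the chiral condensate $\Sigma_0$ is non-zero. Our central
result needs no other property of the dilaton.

For reference, the GMOR relations of the pion \cite{GMOR} and of the dilaton,
as proposed in Ref.~\cite{Z2}, read
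\begin{equation}
\label{eq:GMOR}
F_\pi^2m_\pi^2\simeq\frac{2}{N_f}\,m\Sigma_0\;,\qquad
F_D^2m_D^2\simeq\Delta(4-\Delta)\,m\Sigma_0\;.
\end{equation}

\subsection{Overview of the Results}
\label{sec:overview}

We assume unitarity, that $m$ is the source of $S$, and that the chiral limit
exists. These assumptions are stated precisely in Sec.~\ref{sec:SR}. From them
we derive the following.
\begin{enumerate}
\item At every quark mass the inequality \eqref{eq:bound} holds. For a stable
dilaton obeying \eqref{eq:soft} it amounts to
$F_D^2m_D^2\geq\Delta^2\Sigma^2/(d\Sigma/dm)$, with a suitably subtracted
condensate.
\item If the dilaton is massless at $m=0$ and $\Sigma_0\neq0$, then
\begin{equation}
\label{eq:main}
\int_0\frac{dm}{m_D^2(m)}<\infty\;.
\end{equation}
This excludes \eqref{eq:DZ} and the second relation in \eqref{eq:GMOR}. The
dilaton Ward identity is then saturated by $\theta_g$.
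\item A dilaton with a finite slope $dm_D^2/dm$ has a non-zero mass in the
chiral limit, with the explicit lower bound \eqref{eq:chiralmass}.
\end{enumerate}
We also show that \eqref{eq:main} cannot be improved on the basis of these
assumptions. The resulting possibilities are collected in
Tab.~\ref{tab:phases}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|l}
phase & $\Sigma_0$ & $M_{\rm hadron}$ & $m_D^2$ & status\\ \hline
conformal window & $0$ & $m^{1/(1+\gamma_*)}$ & $m^{2/(1+\gamma_*)}$ & allowed\\
conformal dilaton & $\neq0$ & $\ORD(\Lambda)$ & $\ORD(m_\pi^2)$ & excluded\\
scaling dilaton & $0$ & $m^{1/\kappa_*}$ & $m^{(2+\beta'_*)/\kappa_*}$ & needs a flat direction\\
critical scalar & $\neq0$ & $\ORD(\Lambda)$ & $m_\pi^2\ll m_D^2\to0$ & needs tuning\\
QCD-like & $\neq0$ & $\ORD(\Lambda)$ & $\ORD(\Lambda^2)$ & allowed
\end{tabular}
\caption{\small Behaviour for $m\to0$ at fixed $\Lambda$. Here
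$\kappa_*=1+\gamma_*+\beta'_*$, with $\beta'_*$ the slope of the beta function
at the fixed point. The third and fourth rows are discussed in
Sec.~\ref{sec:EFT}.}
\label{tab:phases}
\end{table}

Several ingredients have a history. That a perturbation selects among
degenerate vacua is Dashen's alignment argument \cite{Dashen}, of which
\eqref{eq:main} is a quantitative relative. That a classical dilaton potential
needs a second term to have a minimum goes back to Zumino \cite{Zumino}. In the
effective theories of Golterman and Shamir \cite{GS1,GS2,GS3} and of
Appelquist, Ingoldby and Piai \cite{AIP1,AIP2}, this term is independent of
$m$, and the dilaton stays massive in the chirally broken phase. In the
three-dimensional model of Ref.~\cite{CLZ}, a fermion mass must be sent to zero
together with a second coupling. A perturbative no-go theorem is known for
scalar theories \cite{NO}.

Closest in method is the work of Koci\'c, Kogut and Lombardo \cite{KKL}, who
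identified $m_\pi^2/m_\sigma^2$ with a ratio of susceptibilities by assuming
equal wave function renormalisations. Spectral positivity has been used to turn
the pion GMOR relation into an inequality \cite{LSD} and to bound the quark
masses \cite{LRT}. Pole-dominated scale Ward identities are used in
Ref.~\cite{LatKMI}. To our knowledge, statements 1--3 have not been obtained
before as properties of the gauge theory itself, independent of a potential, a
power counting or pole dominance.

Section~\ref{sec:SR} derives the sum rule and the bound, and
Sec.~\ref{sec:chiral} applies them to the chiral limit. Sharpness and the
surviving phase are the subject of Sec.~\ref{sec:EFT}. Consequences for lattice
studies, the $f_0(500)$ and the Higgs follow in Sec.~\ref{sec:sig}, and we
conclude in Sec.~\ref{sec:con}. Conventions and two short proofs are deferred
to Apps.~\ref{app:conv} and \ref{app:limits}.

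\section{A Sum Rule for the Quark Condensate}
\label{sec:SR}

Consider the renormalised, connected Euclidean correlator in infinite volume,
\begin{equation}
\Pi(P^2;m)=\int d^4x\,e^{iP\cdot x}\,\vev{S(x)S(0)}_c\;.
\end{equation}
A prime on $\Pi$ denotes $\partial/\partial P^2$ and a dot denotes $d/dm$ at
fixed gauge coupling. We make three assumptions, for some $m_1>0$.
\begin{itemize}
\item[(A1)] \emph{Unitarity.} For $0\leq m\leq m_1$ the connected two-point
functions of $A,B\in\{S,\theta\}$ have a K\"all\'en--Lehmann representation
with a non-negative matrix of spectral measures $\rho_{AB}(ds;m)$. As dictated
by asymptotic freedom, the density of $\rho_{SS}$ grows like $s$ up to
logarithms. For $m>0$ there is a mass gap.
\item[(A2)] \emph{The mass is the source of $S$.} For $m>0$ the condensate is
continuously differentiable and $\dot\Sigma=\Pi(0;m)$.
\item[(A3)] \emph{The chiral limit exists.} $\Sigma$ tends to a finite value
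$\Sigma_0\geq0$ as $m\to0^+$. For each $P^2>0$, $\Pi$ and $\Pi'$ are continuous
in $m$ on $[0,m_1]$.
\end{itemize}
The relation in (A2) is an identity on a finite lattice. In the continuum it
states that $\Sigma$ and $\Pi$ are the first two derivatives of one
renormalised generating functional. Assumption (A3) identifies the massless
vacuum with the limit of the massive ones, and it restricts nothing at $P=0$.
We do not assume an IR fixed point or a positive fermion determinant.

\subsection{Derivation of the Sum Rule}
\label{sec:derivation}

Fix any Euclidean scale $Q^2>0$. By (A1), $\Pi$ obeys a dispersion relation
with two subtractions, which we make at $Q^2$:
\begin{align}
\label{eq:R}
R(P^2;m)&\equiv\frac{Q^4}{(P^2-Q^2)^2}
\left[\Pi(P^2)-\Pi(Q^2)-(P^2-Q^2)\,\Pi'(Q^2)\right]\nonumber\\
&=\int\rho_{SS}(ds;m)\,\frac{w(s)}{s+P^2}\;,\qquad
w(s)\equiv\frac{Q^4}{(s+Q^2)^2}\;.
\end{align}
The second line follows by applying the bracket to $1/(s+P^2)$. At $P^2=0$ the
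first line equals $\dot\Sigma-b$, where
\begin{equation}
b(m)\equiv\Pi(Q^2;m)-Q^2\,\Pi'(Q^2;m)
\end{equation}
is continuous on $[0,m_1]$ by (A3). We may therefore define the subtracted
condensate
\begin{equation}
\label{eq:SQ}
\SQ(m)\equiv\Sigma(m)-\int_0^m dm'\,b(m')=\Sigma(m)+\ORD(m)\;,
\qquad \SQ(0)=\Sigma_0\;.
\end{equation}

This quantity is free of additive ambiguities. A change of the contact terms
shifts $\Sigma$ by $c_1m+c_3m^3$ and $\Pi$ by $c_1+3c_3m^2+c_2P^2$. It thus
shifts $b$ by $c_1+3c_3m^2$ and leaves $\SQ$ unchanged. We arrive at the exact
sum rule
\begin{equation}
\label{eq:SR}
\dSQ(m)=\int\rho_{SS}(ds;m)\,\frac{w(s)}{s}\;.
\end{equation}
Every state contributes with the same sign, so $\SQ$ is increasing and is
positive for $m>0$. Moreover, the right-hand side is a derivative and must be
integrable down to $m=0$:
\begin{equation}
\label{eq:int}
\int_0^m\frac{dm'}{m'}\,\big[m'\,\dSQ(m')\big]=\SQ(m)-\Sigma_0<\infty\;.
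\end{equation}

We write $f\tolog L$ if $f(m)\to L$ as $m\to0$ outside a set $E$ of finite
logarithmic length, $\int_E dm/m<\infty$. For powers of $m$ and $\ln m$ this is
the ordinary limit. As shown in App.~\ref{app:limits}, Eq.~\eqref{eq:int}
implies
\begin{equation}
\label{eq:zero}
m\,\dSQ\tolog0\;.
\end{equation}

\subsection{The Bound on the Dilaton Mass}
\label{sec:bound}

A dilaton heavier than $2m_\pi$ decays, so we work with a spectral window
rather than a one-particle state. Let $I$ be any bounded interval in $s$, which
may depend on $m$, and define
\begin{equation}
(A,B)\equiv\int_I\rho_{AB}(ds;m)\,\frac{w(s)}{s}\;,\qquad
W\equiv(\theta,\theta)\;,\quad X\equiv(\theta,S)\;,\quad Y\equiv(S,S)\;.
\end{equation}
For a stable dilaton and $I=\{m_D^2\}$, Eq.~\eqref{eq:FD} gives
\begin{equation}
\label{eq:pole}
W=w\,F_D^2m_D^2\;,\qquad X=w\,F_DG_D\;,\qquad Y=w\,G_D^2/m_D^2\;,
\end{equation}
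with $w=w(m_D^2)=1+\ORD(m_D^2/Q^2)$. For a resonance, $W$ and $X$ are the
natural generalisations of $F_D^2m_D^2$ and $F_DG_D$.

The form $(A,B)$ is non-negative by (A1), so $X^2\leq WY$. The sum rule gives
$Y\leq\dSQ$. Together,
\begin{equation}
\label{eq:bound}
W\,\dSQ\;\geq\;X^2\;.
\end{equation}
For $X>0$ it is useful to introduce the two ratios
\begin{equation}
\label{eq:ykappa}
y(m)\equiv\frac{X}{\SQ}\;,\qquad \kappa(m)\equiv\frac{W}{mX}\;.
\end{equation}
The soft theorem identifies $y$ with $\Delta$. For a stable dilaton
$\kappa=\matel{0}{\theta}{D}/\matel{0}{mS}{D}$, which equals $1+\gamma_*$ if
the gluonic term is dropped. In these variables \eqref{eq:bound} takes the two
equivalent forms
\begin{equation}
\label{eq:bound2}
-\frac{d}{dm}\,\frac{1}{\SQ}\geq\frac{y^2}{W}\;,\qquad\qquad
\frac{d\ln\SQ}{d\ln m}\geq\frac{y}{\kappa}\;.
\end{equation}
No approximation has been made. The lighter the dilaton, the faster the
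condensate must fall as the quark mass is lowered.

\section{The Chiral Limit of the Conformal Dilaton Phase}
\label{sec:chiral}

\subsection{A Massless Dilaton is Heavier than the Pion}
\label{sec:nogo}

Suppose that the theory at $m=0$ has a massless dilaton and $\Sigma_0\neq0$. By
\eqref{eq:soft}, $\rho_{SS}(ds;0)$ then has an atom at $s=0$ of weight
$G_0^2\geq(\Delta\Sigma_0/F_D)^2>0$. At $m>0$ we define the dilaton mass as the
point where half of this weight has accumulated,
\begin{equation}
\label{eq:mD}
m_D^2(m)\equiv\inf\big\{s:\;\rho_{SS}([0,s];m)\geq\tfrac12G_0^2\big\}\;.
\end{equation}
Appendix~\ref{app:limits} shows that $m_D(m)\to0$ as $m\to0$. If there is a
stable dilaton with $G_D^2\geq G_0^2/2$, then \eqref{eq:mD} does not exceed its
pole mass, and the lower bounds below hold for the pole mass as well.

The function $w(s)/s$ is decreasing. Keeping only $s\leq m_D^2$ in
\eqref{eq:SR} gives
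\begin{equation}
\label{eq:pointwise}
\dSQ\;\geq\;\frac{G_0^2}{2}\,\frac{w(m_D^2)}{m_D^2}\;\geq\;\frac{G_0^2}{4m_D^2}\;,
\end{equation}
where the last step holds once $m$ is small enough that $w(m_D^2)\geq1/2$.
Integrating, we obtain our central result,
\begin{equation}
\label{eq:central}
\int_0^m\frac{dm'}{m_D^2(m')}\;\leq\;\frac{4\,\big(\SQ(m)-\Sigma_0\big)}{G_0^2}
\;<\;\infty\;.
\end{equation}
Equations \eqref{eq:pointwise} and \eqref{eq:zero}, together with the pion GMOR
relation, give
\begin{equation}
\label{eq:ratio}
\frac{m}{m_D^2}\tolog0\;,\qquad\frac{m_\pi}{m_D}\tolog0\;.
\end{equation}
If $m_D$ is non-decreasing in $m$ these are ordinary limits, since $m/m_D^2(m)$
is then bounded by the integral in \eqref{eq:central}.

It follows that $m_D^2=\ORD(m)$ is impossible, and so is
$m_D^2=\ORD(m\ln(1/m))$. This excludes the dilaton GMOR relation
\eqref{eq:GMOR} and the counting of Ref.~\cite{CT}. It also excludes
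\eqref{eq:DZ} for every $\gamma_*$, because there $m_\pi/m_D$ stays finite. The
decomposition \eqref{eq:trace} has not been used, so no choice of gluonic term
can change the conclusion.

The physical reason is simple. A flat direction connects vacua with different
values of $\Sigma$. The quark mass lowers the energy density by $m\Sigma$, and
so pushes the vacuum along this direction by an amount that does not vanish
with $m$.

\subsection{The Gluonic Term in the Dilaton Ward Identity}
\label{sec:gluonic}

We next compare the two terms of \eqref{eq:trace} in the norm
$\|A\|^2=(A,A)$. Using $X^2\leq WY$ and $Y\leq\dSQ$,
\begin{equation}
\frac{\|\theta-\theta_g\|}{\|\theta\|}
=(1+\gamma_*)\,m\sqrt{\frac{Y}{W}}
\;\leq\;(1+\gamma_*)\,\frac{mY}{|X|}
\;\leq\;(1+\gamma_*)\,\frac{m\,\dSQ}{|X|}\;.
\end{equation}
Take any window in which $X$ stays bounded away from zero, as \eqref{eq:soft}
requires of the dilaton when $\Sigma_0\neq0$. Then \eqref{eq:zero} yields
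\begin{equation}
\label{eq:gluonic}
\frac{\|\theta-\theta_g\|}{\|\theta\|}\tolog0\;.
\end{equation}
It is thus the quark mass term that is subleading, contrary to the assumption
of Ref.~\cite{DZ}.

One might try to save \eqref{eq:DZ} by allowing the condensate to vanish.
Suppose then that the gluonic term is at most comparable to the quark mass
term, and that the soft theorem holds up to small corrections. Precisely,
assume that for $m\leq m_1$ we have $X>0$ and
\begin{equation}
\label{eq:hyp}
\kappa\leq\kappa_1\;,\qquad y_1\SQ-Cm\leq X\leq y_2\SQ+Cm\;,
\end{equation}
with positive constants $\kappa_1,y_1,y_2,C$. From \eqref{eq:bound},
\begin{equation}
\dSQ\geq\frac{X}{\kappa m}\geq a\,\frac{\SQ}{m}-\frac{C}{\kappa_1}\;,
\qquad a\equiv\frac{y_1}{\kappa_1}\;.
\end{equation}
Multiplying by $m^{-a}$ and integrating from $m$ to $m_1$ gives
\begin{equation}
\label{eq:decay}
\SQ(m)\leq m^a\left[\frac{\SQ(m_1)}{m_1^a}
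+\frac{C}{\kappa_1}\int_m^{m_1}\frac{dt}{t^a}\right].
\end{equation}
Hence the condensate vanishes as a power. Since $W=\kappa mX$,
\begin{equation}
\label{eq:Wdecay}
\SQ=\ORD\big(m^{\min(a,1)}\big)\;,\qquad W=\ORD\big(m^{1+\min(a,1)}\big)\;,
\end{equation}
with an extra factor $\ln(1/m)$ if $a=1$.

If $\theta_g$ is subleading and the soft theorem becomes exact as $m\to0$, up
to the $\ORD(m)$ terms, then $a$ can be taken arbitrarily close to
$(3-\gamma_*)/(1+\gamma_*)$. The exponent of $W$ in \eqref{eq:Wdecay} then
approaches $\min\{4/(1+\gamma_*),2\}$. For $0<\gamma_*\leq2$ this exceeds the
exponent $2/(1+\gamma_*)$ that \eqref{eq:DZ} assigns to $F_D^2m_D^2$. So the
pattern \eqref{eq:DZ} fails for a vanishing condensate too.

\subsection{Massive Hadrons and the Form Factor Constraint}
\label{sec:hadrons}

There is a cross-check that makes no use of the condensate. For a stable scalar
hadron $\phi$ of mass $M$, with $q=p-p'$ and ${\cal P}=(p+p')/2$,
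Ref.~\cite{DZ} writes
\begin{equation}
\matel{\phi(p')}{T_{\mu\nu}}{\phi(p)}=2{\cal P}_\mu{\cal P}_\nu\,G_1(q^2)
+(q_\mu q_\nu-q^2\eta_{\mu\nu})\,\frac{M^2}{q^2}\,G_2(q^2)\;,
\end{equation}
with $G_1(0)=1$. A vanishing trace is equivalent to the constraint
\begin{equation}
\label{eq:constraint}
G_2(q^2)=\frac23\Big(1-\frac{q^2}{4M^2}\Big)G_1(q^2)\;.
\end{equation}

For $m>0$ the gap forbids a pole at $q^2=0$. Hence $G_2(0)=0$ and the forward
matrix element is $\matel{\phi}{\theta}{\phi}=2M^2$. The Feynman--Hellmann
theorem, $\matel{\phi}{S}{\phi}=dM^2/dm$, then gives
\begin{equation}
\label{eq:FH}
\frac{\matel{\phi}{\theta_g}{\phi}}{2M^2}=1-(1+\gamma_*)\,\frac{d\ln M}{d\ln m}\;.
\end{equation}
If $M$ has a finite non-zero limit, the only possible limit of the left-hand
side is $1$, in line with \eqref{eq:gluonic}. If the left-hand side tends to
zero, then $M=m^{1/(1+\gamma_*)+o(1)}$. The latter is the hyperscaling argument
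of Ref.~\cite{DZ2}. A light dilaton does not evade it, because its pole lies
away from $q^2=0$ at every $m>0$.

\subsection{A Lower Bound on the Chiral Mass}
\label{sec:chiralmass}

The obstruction persists for an approximate dilaton. Let $\Sigma_0>0$, and
suppose that on $(0,m]$ one has $y\geq y_1>0$ and $W(m')\leq\overline W+Km'$
with $K>0$. Here $\overline W$ represents $F_D^2m_D^2$ in the chiral limit and
$K$ bounds its slope. Integrating the first inequality in \eqref{eq:bound2}
gives
\begin{equation}
\frac{1}{\Sigma_0}-\frac{1}{\SQ(m)}\;\geq\;\frac{y_1^2}{K}\,
\ln\frac{\overline W+Km}{\overline W}\;,
\end{equation}
that is,
\begin{equation}
\label{eq:chiralmass}
\frac{\overline W}{\overline W+Km}\;\geq\;
\exp\left[-\frac{K}{y_1^2\,\Sigma_0}\Big(1-\frac{\Sigma_0}{\SQ(m)}\Big)\right].
\end{equation}
As an example, take $y_1=2$ and the slope $K=4\Sigma_0$, which are the values
of Ref.~\cite{Z2}. The right-hand side is then $\exp(\Sigma_0/\SQ-1)$. This is
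at least $\Sigma_0/\SQ(m)$ and always exceeds $1/e$. The quark mass term can
therefore account for most of $\overline W+Km$ only if the condensate has more
than doubled since the chiral limit.

\subsection{Dependence on Other Couplings}
\label{sec:other}

Equation \eqref{eq:central} leaves room for a massless scalar with
$m_D^2\gg m$. The same sum rule limits this possibility. Let the Lagrangian
contain a further term $-\lambda O$, for instance the mass term of a heavy
flavour, with $\lambda$ in a compact interval $J$. Assume that (A1) holds for
$O$, that the analogue of (A2) holds for $d/d\lambda$ at $m>0$, and that (A3)
holds at each $\lambda$. Assume also that $\vev{O}$ and the subtraction term
$b$ are bounded uniformly in $m$ and $\lambda$.

Let $R_O$ denote \eqref{eq:R} with $O$ in place of $S$. Integrating the sum
rule over $\lambda$ gives, for $P^2>0$,
\begin{equation}
\int_Jd\lambda\,R_O(P^2;m,\lambda)\leq\int_Jd\lambda\,R_O(0;m,\lambda)\leq C_J\;,
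\end{equation}
with $C_J$ independent of $m$ and $P^2$. By Fatou's lemma the bound on the
left-hand side survives at $m=0$. A massless scalar with coupling
$G_O(\lambda)$ to $O$ contributes $G_O^2/P^2$ there, so
$\int_Jd\lambda\,G_O^2\leq C_JP^2$. Sending $P^2\to0$, we find
\begin{equation}
G_O(\lambda)=0\quad\text{for almost every }\lambda\in J\;.
\end{equation}
A massless scalar that couples to $O$ thus exists at most on a set of couplings
of measure zero.

\section{Saturation of the Bound in the Effective Theory}
\label{sec:EFT}

We now use the standard leading-order Lagrangian \cite{GS1,AIP1,AIP2}, with an
arbitrary potential $V$ that does not depend on $m$,
\begin{equation}
\label{eq:L}
{\cal L}=\frac12(\partial\chi)^2
+\frac{r^2}{4}\chi^2\,{\rm Tr}\,\partial_\mu U\partial^\mu U^\dagger-V(\chi)
+\frac{mc}{2N_f}\,\chi^\Delta\,{\rm Tr}(U+U^\dagger)\;.
\end{equation}
The constants $r$ and $c$ are positive, and the energy momentum tensor is the
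improved one. The results of Secs.~\ref{sec:SR} and \ref{sec:chiral} do not
depend on this section.

\subsection{Sharpness}
\label{sec:sharp}

At tree level $U=1$ in the vacuum. With $v=\vev{\chi}$ one has $F_D=v$,
$F_\pi=rv$, $\Sigma=cv^\Delta$ and $G_D=\Delta\Sigma/v$. Write
$V(\chi)=\widetilde V(\sigma)$ with $\sigma=c\chi^\Delta$. The vacuum condition
is $\widetilde V'(\Sigma)=m$, and so $\widetilde V''(\Sigma)\,\dot\Sigma=1$.
The curvature of the full potential at its minimum is
$m_D^2=\widetilde V''(\Sigma)\,(\Delta\Sigma/v)^2$. Therefore
\begin{equation}
\label{eq:sat}
F_D^2m_D^2=\frac{\Delta^2\Sigma^2}{\dot\Sigma}\;.
\end{equation}
The spectral measure is a single pole, so $\dSQ=w\dot\Sigma$, and
\eqref{eq:bound} is an equality for every potential.

Now let $\mu(m)$ be any positive continuous function that tends to zero with
$m$ and has $\int_0dm/\mu<\infty$. Choose $\Sigma_0>0$ and define, for small
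$m$,
\begin{equation}
\frac{1}{\Sigma(m)}=\frac{1}{\Sigma_0}-\Delta^2\int_0^m\frac{dm'}{\mu(m')}\;.
\end{equation}
This $\Sigma(m)$ is strictly increasing, with inverse $m(\sigma)$. Set
$\widetilde V(\sigma)=\int_{\Sigma_0}^\sigma m(\sigma')\,d\sigma'$ on its
range, and extend it to a strictly convex function with minimum at $\Sigma_0$.
Then $\Sigma(m)$ is the unique minimum of $\widetilde V-m\sigma$, and
\eqref{eq:sat} gives $F_D^2m_D^2=\mu(m)$ with $F_D$ finite and non-zero at
$m=0$.

Every behaviour permitted by \eqref{eq:main} is thus realised by a tree-level
model with a positive spectral measure. The simplest example is
$V\propto(\chi-v_0)^4$, for which $m_D^2\propto m^{2/3}$. This is a critical
point with a self-interacting scalar rather than a flat direction. Light
scalars of critical origin have been found in holographic models
\cite{crit1,crit2}.

We can also see how the relation \eqref{eq:GMOR} escapes the bound in the
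Lagrangian of Ref.~\cite{Z2}. With $\hat\chi=\chi/F_D$, its potential is
\begin{equation}
\label{eq:Zumino}
-m\Sigma_0\Big(\hat\chi^\Delta-\frac{\Delta}{4}\,\hat\chi^4\Big)\;,
\end{equation}
and the source of $S$ is inserted in the first term only. The minimum stays at
$\hat\chi=1$, so $\dot\Sigma=0$. The dilaton pole, however, gives
$\Pi(0)=\Delta\Sigma_0/[(4-\Delta)m]$, in violation of (A2). Inserting the
source in both terms restores (A2) but gives $G_D=0$, in violation of
\eqref{eq:soft}.

\subsection{Scaling in the Presence of a Flat Direction}
\label{sec:scaling}

Suppose that an IR fixed point with a flat direction exists, so that $V$ has no
$\chi^4$ term. The flow from the ultraviolet leaves behind an irrelevant
operator of dimension $4+\beta'_*$. We assume that $\beta'_*>0$, that this
operator and $S$ are the leading perturbations, and that
\begin{equation}
V(\chi)=u\,\Lambda^{-\beta'_*}\chi^{4+\beta'_*}\;,\qquad u>0\;.
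\end{equation}
This is the special case $A=0$, $B>0$ of the two-term potential of
Ref.~\cite{AIP2}, and the tree-level formulae below also follow from those
given there. Our purpose is to identify it as the consistent version of the
proposal of Ref.~\cite{DZ}.

The vacuum condition
$(4+\beta'_*)\,u\,\Lambda^{-\beta'_*}v^{4+\beta'_*}=\Delta\,mc\,v^\Delta$ gives
\begin{equation}
\label{eq:scaling}
v\propto m^{1/\kappa_*}\;,\qquad F_D^2m_D^2=\Delta\,\kappa_*\,m\Sigma\;,\qquad
\kappa_*=1+\gamma_*+\beta'_*\;.
\end{equation}
All other hadron masses are proportional to $v$, while
\begin{equation}
\epsilon\equiv\frac{m_D^2}{F_D^2}\propto m^{\beta'_*/\kappa_*}\to0\;,\qquad
\frac{m_D^2}{m_\pi^2}=\frac{N_f}{2}\,r^2\Delta\,\kappa_*\;.
\end{equation}
Loops of light fields, and further insertions of either perturbation, are
suppressed by $\epsilon$ up to logarithms. The leading order therefore improves
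as $m\to0$. The condensate vanishes, as \eqref{eq:decay} demands, and the
gluonic term carries the fraction $\beta'_*/\kappa_*$ of both $F_Dm_D^2$ and
$2M^2$.

With the coupling $2M^2/F_D$ of the dilaton to $\phi$ \cite{DZ}, dilaton
exchange gives, for $|q^2|\ll M^2$,
\begin{equation}
G_2(q^2)\simeq\frac23\,\frac{q^2}{q^2-m_D^2}\;,\qquad
\matel{\phi(p')}{\theta}{\phi(p)}\simeq2M^2\,\frac{m_D^2}{m_D^2-q^2}\;.
\end{equation}
At fixed $q^2/M^2\neq0$ the trace is of order $\epsilon M^2$. The constraint
\eqref{eq:constraint} is thus recovered if the chiral limit is taken in units
of the hadron mass, which itself goes to zero in units of $\Lambda$.

In the same units $V=\Delta\,m\Sigma\,\hat\chi^{4+\beta'_*}/(4+\beta'_*)$. For
$\beta'_*\to0$ this has the form of the second term in \eqref{eq:Zumino}, with
$\Sigma(m)$ in place of $\Sigma_0$. A potential of order $m$ is legitimate in
this sense, but its constants then depend on $m$.

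\section{Signatures of a Light Dilaton}
\label{sec:sig}

\subsection{Tests in Lattice Simulations}
\label{sec:lattice}

The mass must be varied at fixed bare coupling, since a mass-dependent scale
setting would hide the vanishing of $v$ in \eqref{eq:scaling}. We suggest two
tests.
\begin{itemize}
\item Let $\eta=d\ln\SQ/d\ln m$. For a stable dilaton, Eq.~\eqref{eq:bound} and
$w\leq1$ give $F_D^2m_D^2\geq y^2m\SQ/\eta$. To the accuracy of
$m\SQ\simeq N_fF_\pi^2m_\pi^2/2$, this reads
\begin{equation}
\label{eq:lattice}
\frac{m_D^2}{m_\pi^2}\;\gtrsim\;\frac{N_f\,y^2}{2\,\eta}\,\frac{F_\pi^2}{F_D^2}\;.
\end{equation}
The distance from equality measures the part of \eqref{eq:SR} that is not due
to the dilaton. A dilaton that tracks the pion requires $\eta$ to stay away
from zero, and so it cannot coexist with a condensate that levels off.
\item In the phase of Sec.~\ref{sec:scaling}, both $m_D/M$ and $m_\pi/M$ vanish
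as $m^{\beta'_*/(2\kappa_*)}$. In the conformal window they tend to constants,
and in a QCD-like theory only the second vanishes.
\end{itemize}

\subsection{The $f_0(500)$ and the Higgs}
\label{sec:pheno}

Our arguments apply unchanged to quark masses $m_f=r_fm$ with fixed ratios, if
$S=\sum_fr_f\bar q_fq_f$. Provided the three-flavour condensate is non-zero, as
the dilaton scenario itself assumes, the $f_0(500)$ cannot become a massless
dilaton with $m_\sigma^2=\ORD(m_s)$. This does not contradict fits of a
$\sigma$ pole at fixed quark masses \cite{SZ}. It constrains their
extrapolation to the chiral limit, through \eqref{eq:chiralmass}.

For a Higgs-like dilaton, Ref.~\cite{DZ} suggested lowering $m_D$ relative to
the other hadrons by reducing the techniquark mass. With a finite condensate,
Eq.~\eqref{eq:ratio} shows that $m_D$ does not follow the pion mass down. The
mechanism does operate in the phase of Sec.~\ref{sec:scaling}, where the gap
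opens at a rate set by $\beta'_*$.

\section{Discussion and Conclusions}
\label{sec:con}

We have shown that unitarity and the existence of the chiral limit tie the mass
of a dilaton to the slope of the quark condensate. A dilaton that is massless
at $m=0$, in a vacuum with a condensate, must satisfy $\int_0dm/m_D^2<\infty$.
The conformal dilaton phase as formulated in Refs.~\cite{DZ,Z2}, with $m_D$ of
the order of $m_\pi$ and a finite condensate, is therefore not the chiral limit
of any gauge theory obeying (A1)--(A3). The condition is sharp, and it extends
to a lower bound on the chiral mass of an approximate dilaton.

The limits of the result are as follows. Assumptions (A1)--(A3) are standard,
but we have not derived them from a construction of the four-dimensional
theory. We do not exclude a massless scalar at an accidental critical point, or
one that decouples from $\bar qq$ and hence violates \eqref{eq:soft}. A dilaton
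whose chiral mass is small because the theory is close to the conformal window
\cite{GS1,GS3} is consistent with our bounds. Finally,
Sec.~\ref{sec:scaling} is an effective-theory calculation that presupposes a
fixed point with a flat direction. Whether a non-supersymmetric gauge theory
has such a fixed point remains open.

\appendix

\section{Conventions}
\label{app:conv}

The Lagrangian is
${\cal L}=-\frac14G^2+\sum_f\bar q_f(i\gamma^\mu D_\mu-m)q_f$, with
$\beta=dg/d\ln\mu$ and $\gamma=-d\ln m/d\ln\mu$. The mass is renormalised at a
fixed scale in a mass-independent scheme, so that $mS$, $m\SQ$ and $\theta_g$
do not depend on that scale. The Minkowski metric is mostly minus, and
one-particle states are normalised covariantly. Spectral measures are
normalised so that a scalar particle $D$ contributes
$\matel{0}{A}{D}\matel{D}{B}{0}\,\delta(s-m_D^2)\,ds$ to $\rho_{AB}$.

\section{Two Statements about the Chiral Limit}
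\label{app:limits}

We first prove that the mass \eqref{eq:mD} tends to zero. Fix $s_0>0$ and take
$0<P^2<Q^2$. For $s\leq s_0$ we have $P^2w(s)/(s+P^2)\leq1$. For $s>s_0$ we
have $1/(s+P^2)\leq(1+2Q^2/s_0)/(s+2Q^2)$. Splitting the integral in
\eqref{eq:R} at $s_0$ therefore gives
\begin{equation}
P^2R(P^2;m)\leq\rho_{SS}([0,s_0];m)+P^2\Big(1+\frac{2Q^2}{s_0}\Big)R(2Q^2;m)\;.
\end{equation}
By (A3) both values of $R$ converge as $m\to0$. The atom at $s=0$ gives
$P^2R(P^2;0)\geq G_0^2$. Taking first $m\to0$ and then $P^2\to0$, we obtain
\begin{equation}
\liminf_{m\to0}\,\rho_{SS}([0,s_0];m)\geq G_0^2\;.
\end{equation}
Hence $m_D^2\leq s_0$ for all sufficiently small $m$, and $s_0$ was arbitrary.

We now prove \eqref{eq:zero}. The function $h=m\dSQ$ is non-negative, and
$\int_0h\,dm/m$ is finite by \eqref{eq:int}. Choose a sequence
$\bar m_n\downarrow0$, $n\geq1$, such that
$\int_0^{\bar m_n}h\,dm/m\leq4^{-n}$. The set
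$E_n=\{m<\bar m_n:h(m)>2^{-n}\}$ then has logarithmic length at most $2^{-n}$,
and $E=\bigcup_nE_n$ has logarithmic length at most one. Outside $E$ one has
$h(m)\leq2^{-n}$ for all $m<\bar m_n$, which is the claim.

\begin{thebibliography}{99}

\bibitem{BZ} T.~Banks and A.~Zaks, Nucl. Phys. B {\bf 196} (1982) 189.

\bibitem{DZ} L.~Del Debbio and R.~Zwicky, ``Dilaton and massive hadrons in a
conformal phase,'' JHEP {\bf 08} (2022) 007, arXiv:2112.11363.

\bibitem{Z1} R.~Zwicky, ``QCD with an infrared fixed point: The pion sector,''
Phys. Rev. D {\bf 109} (2024) 034009, arXiv:2306.06752.

\bibitem{Z2} R.~Zwicky, ``QCD with an infrared fixed point and a dilaton,''
Phys. Rev. D {\bf 110} (2024) 014048, arXiv:2312.13761.

\bibitem{Z3} R.~Zwicky, ``Soft theorems and dilaton effective theory,''
arXiv:2508.16501.

\bibitem{CT} R.~J.~Crewther and L.~C.~Tunstall, ``$\Delta I=1/2$ rule for kaon
decays derived from QCD infrared fixed point,'' Phys. Rev. D {\bf 91} (2015)
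034016, arXiv:1312.3319.

\bibitem{SZ} R.~Stegeman and R.~Zwicky, ``Gravitational $D$-form factor: the
$\sigma$-meson as a dilaton confronted with lattice QCD data I,''
arXiv:2508.18537.

\bibitem{FZ} T.~Fischbacher and R.~Zwicky, ``The Skyrme-dilaton and nucleon
observables,'' arXiv:2611.21537.

\bibitem{Mack} G.~Mack, Commun. Math. Phys. {\bf 55} (1977) 1.

\bibitem{GMOR} M.~Gell-Mann, R.~J.~Oakes and B.~Renner, Phys. Rev. {\bf 175}
(1968) 2195.

\bibitem{Dashen} R.~Dashen, ``Some features of chiral symmetry breaking,''
Phys. Rev. D {\bf 3} (1971) 1879.

\bibitem{Zumino} B.~Zumino, ``Effective Lagrangians and broken symmetries,''
Brandeis Summer Institute, Vol.~2 (MIT Press, 1970).

\bibitem{GS1} M.~Golterman and Y.~Shamir, ``Low-energy effective action for
pions and a dilatonic meson,'' Phys. Rev. D {\bf 94} (2016) 054502,
arXiv:1603.04575.

\bibitem{GS2} M.~Golterman and Y.~Shamir, ``Power counting of the pion-dilaton
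effective field theory,'' Phys. Rev. D {\bf 111} (2025) 074505,
arXiv:2407.15606.

\bibitem{GS3} M.~Golterman and Y.~Shamir, ``What happens at the onset of the
conformal sill?,'' arXiv:2612.44338.

\bibitem{AIP1} T.~Appelquist, J.~Ingoldby and M.~Piai, ``Dilaton potential and
lattice data,'' Phys. Rev. D {\bf 101} (2020) 075025, arXiv:1908.00895.

\bibitem{AIP2} T.~Appelquist, J.~Ingoldby and M.~Piai, ``Dilaton effective
field theory across the conformal edge,'' arXiv:2512.16863.

\bibitem{CLZ} C.~Cresswell-Hogg, D.~F.~Litim and R.~Zwicky, ``Dilaton physics
from asymptotic freedom,'' arXiv:2502.00107.

\bibitem{NO} D.~Nogradi and B.~Ozsvath, ``Dilaton in scalar QFT: a no-go
theorem in $4-\varepsilon$ and $3-\varepsilon$ dimensions,'' arXiv:2109.09822.

\bibitem{KKL} A.~Koci\'c, J.~B.~Kogut and M.-P.~Lombardo, ``Universal
properties of chiral symmetry breaking,'' Nucl. Phys. B {\bf 398} (1993) 376,
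arXiv:hep-lat/9209010.

\bibitem{LSD} Lattice Strong Dynamics Collaboration, ``Light scalar meson and
decay constant in SU(3) gauge theory with eight dynamical flavors,''
Phys. Rev. D {\bf 110} (2024) 054501, arXiv:2306.06095.

\bibitem{LRT} L.~Lellouch, E.~de Rafael and J.~Taron, ``How small can the light
quark masses be?,'' arXiv:hep-ph/9707523.

\bibitem{LatKMI} LatKMI Collaboration, ``Novel view of the flavor-singlet
spectrum from multi-flavor QCD on the lattice,'' Phys. Rev. D {\bf 112} (2025)
114503, arXiv:2505.08658.

\bibitem{DZ2} L.~Del Debbio and R.~Zwicky, ``Scaling relations for the entire
spectrum in mass-deformed conformal gauge theories,'' Phys. Lett. B {\bf 700}
(2011) 217, arXiv:1009.2894.

\bibitem{crit1} A.~F.~Faedo, C.~Hoyos, M.~Piai, R.~Rodgers and J.~G.~Subils,
``Light holographic dilatons near critical points,'' Phys. Rev. D {\bf 110}
(2024) 126017, arXiv:2406.04974.

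\bibitem{crit2} D.~Elander and M.~Piai, ``Dilatonic states, phase transitions,
and criticality in holography,'' arXiv:2607.22497.

\end{thebibliography}

\end{document}
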